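\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\TT}{\mathcal T}

\title{Almost Normal Surfaces without thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bachman, Derby-Talbot and Sedgwick proved that every strongly irreducible, $\bdy$-strongly irreducible surface in a triangulated $3$-manifold has an almost normal position. We give a short proof, in which thin position is replaced by a single minimization of weight.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is incompressible or empty, and let $\TT$ be a triangulation of $M$, with $i$-skeleton $\TT^i$. Let $H \subset M$ be a properly embedded, connected, 2-sided surface that does not lie in a ball. We do not require $H$ to separate $M$, or $\TT$ to be simplicial. One calls $H$ {\it strongly irreducible} when it compresses to both sides, but no compressing disk on one side is disjoint from a compressing disk on the other. It is {\it $\bdy$-strongly irreducible} when the same holds with $\bdy$-compressing disks admitted alongside compressing disks. Our purpose is to give a simpler proof of the following result.

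\begin{thm}[Bachman, Derby-Talbot and Sedgwick \cite{BDTS}]
\label{t:main}
If $H$ is both strongly irreducible and $\bdy$-strongly irreducible, then some surface isotopic to $H$ is almost normal with respect to $\TT$.
\end{thm}

For Heegaard surfaces of closed manifolds the theorem goes back to Rubinstein \cite{Rubinstein} and Stocking \cite{Stocking}, and King \cite{King} found a shorter proof in that case. Earlier results for surfaces with boundary include those of Bachman \cite{Bachman01} and Wilson \cite{Wilson}. Bachman later extended the method of \cite{BDTS} to surfaces of any topological index \cite{BachmanI}, \cite{BachmanIII}. The proofs in \cite{Stocking}, \cite{King} and \cite{BDTS} all rest on a form of thin position: one minimizes a complexity over whole families of surfaces, and then examines a thick level.

Here we minimize one integer over single surfaces. Suppose we simplify $H$ by moves that reduce its intersection with $\TT^1$. Depending on our choices, we may or may not reach a compression to the upper side that misses $\TT^1$. We take a position with the fewest intersections at which the next move can decide the outcome. Disjoint moves commute, so at this position the competing moves must intersect. This is the reasoning of Newman's diamond lemma \cite{Newman}, in the form that Hog-Angeloni and Matveev \cite{HM} use to prove uniqueness of decompositions. It removes the need for the widths, compressing sequences and disk complexes of \cite{BDTS}. The next stage also becomes shorter, because we follow only the curves that disks leave on the surface. One sweep then yields disks on both sides at once, and there is no unlabeled case to handle.

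We keep from \cite{BDTS} the plan of treating one skeleton at a time, together with the notions of honest disk and canceling pair. Lemmas \ref{l:boundary} and \ref{l:shadow} and the isotopy used in Section \ref{s:two} are also taken from there; arguments with such isotopies go back to Gabai \cite{Gabai} and Thompson \cite{Thompson}. Other borrowings are noted where they occur. Beyond general position and elementary facts about disks in a ball or handlebody, everything we use is proved below.

Section \ref{s:disks} sets up the terminology. Section \ref{s:one} contains the minimization, which places $H$ with respect to the edges. Section \ref{s:two} places it with respect to the faces, and Section \ref{s:three} identifies its pieces in the tetrahedra.

\section{Disks and Their Traces}
\label{s:disks}

From now on $H$ satisfies the hypotheses of Theorem \ref{t:main}. Being compressible, it is neither a sphere nor a disk. An arc in a face is {\it normal} if its ends lie on different sides of the face. We begin by putting $\bdy H$ in its final place.

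\begin{lem}
\label{l:boundary}
Isotope $H$ to minimize $|\bdy H \cap \TT^1|$. Then no subarc of an edge whose interior misses $\bdy H$ cobounds a disk in $\bdy M$ with an arc of $\bdy H$. Moreover, $\bdy H$ meets the faces in $\bdy M$ in normal arcs.
\end{lem}

\begin{proof}
Suppose a component of $\bdy H$ bounds a disk in $\bdy M$. An innermost such disk, pushed into $M$, is a compressing disk for $H$. It can be kept so close to $\bdy M$ that it misses a given compressing disk on the other side, which is impossible. So every component of $\bdy H$ is essential in $\bdy M$.

It follows that a disk as in the statement would have interior disjoint from $\bdy H$. Pushing $\bdy H$ across it would reduce $|\bdy H \cap \TT^1|$. So there is no such disk, and a face in $\bdy M$ contains neither loops nor non-normal arcs of $\bdy H$.
\end{proof}

All further isotopies fix $\bdy M$ pointwise.

\begin{dfn}
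A {\it position} is a surface $F$ that is isotopic to $H$ and transverse to $\TT^1$, with one side designated {\it upper} and the other {\it lower}. The points of $F \cap \TT^1$ are {\it punctures}, and their number is the {\it weight} of $F$. A {\it segment} is a subarc of an edge between consecutive punctures. A loop in $F$ is {\it trivial} if it bounds an unpunctured disk in $F$. An {\it equivalence} is an ambient isotopy that preserves every edge and vertex of $\TT$.
\end{dfn}

\begin{dfn}
\label{d:disk}
A {\it disk for $F$} is an embedded disk $D$, with interior disjoint from $F \cup \TT^1 \cup \bdy M$, of one of two kinds.
\begin{enumerate}
\item A {\it loop disk} is bounded by a non-trivial loop in $F-(\TT^1 \cup \bdy M)$.
\item An {\it edge disk} is bounded by a segment together with an arc in $F$ whose interior misses $\TT^1 \cup \bdy M$.
\end{enumerate}
The loop or arc $D \cap F$ is the {\it trace} of $D$. The disk and its trace are {\it upper} or {\it lower} according to the side on which $D$ meets $F$.
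\end{dfn}

The side of an edge disk is determined by its segment. Isotopies of curves in $F$ will always fix the punctures. They extend to equivalences, so a curve isotopic to a trace is a trace on the same side. Two curves in $F$ {\it cross} if they share a point that is not a puncture.

\begin{dfn}
A position is {\it $\TT^1$-strongly irreducible} if it has both upper and lower disks, and every upper trace crosses every lower trace.
\end{dfn}

This property is preserved by equivalences. We will need two standard operations.

\begin{lem}
\label{l:swap}
Let $D$ be a disk in $M-(\TT^1 \cup \bdy M)$ with $D \cap F=\bdy D$, and suppose $\bdy D$ bounds a disk $D^* \subset F$. Then $F'=(F-D^*) \cup D$ is a position, with sides inherited from $F-D^*$. If $D^*$ is punctured then $F'$ has smaller weight than $F$. Otherwise $F'$ is equivalent to $F$.
\end{lem}

We say that $F'$ is obtained from $F$ by a {\it swap}.

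\begin{proof}
The sphere $D \cup D^*$ bounds a ball. The connected surface $F-D^*$ lies outside it, since $F$ is not contained in a ball. So we can push $D^*$ across the ball to $D$. The exterior of $\TT^1$ is made of truncated tetrahedra glued along disks, so it is a handlebody and is irreducible. Hence the ball can be chosen to miss $\TT^1$ when $D^*$ is unpunctured.
\end{proof}

\begin{lem}
\label{l:shadow}
Suppose a disk $S$ satisfies Definition \ref{d:disk}, except that its interior may meet $F$ transversally in trivial loops. Then $\bdy S \cap F$ is a trace.
\end{lem}

\begin{proof}
Choose one of these loops that is innermost in $F$. The unpunctured disk it bounds cannot contain $\bdy S \cap F$, so we may surger $S$ along that disk to remove the loop. Repeat until no loops remain.
\end{proof}

\section{The 1-skeleton: $H$ has a $\TT^1$-strongly irreducible position}
\label{s:one}

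\begin{pro}
\label{p:one}
Some position is $\TT^1$-strongly irreducible.
\end{pro}

To prove this we color the disks of every position, and look at a position of least weight where two colors occur.

Call a disk for $F$ {\it honest} if it is a compressing or $\bdy$-compressing disk for $F$ in $M$, and {\it dishonest} otherwise. An edge disk whose segment lies in $\bdy M$ is honest. For if its trace cut off a disk from $F$, the two disks together would form a properly embedded disk in $M$. Its boundary would bound a disk in the incompressible surface $\bdy M$, contrary to Lemma \ref{l:boundary}.

Each dishonest disk $D$ gives a position $F/D$ of smaller weight, as follows. If $D$ is a loop disk, then $\bdy D$ bounds a unique disk $D^* \subset F$. This disk is punctured, and $F/D$ is the result of swapping it for $D$. If $D$ is an edge disk, then its segment is in the interior of $M$, and $F$ cuts the boundary of a small regular neighborhood of $D$ into two disks. The one on the same side as $D$ is a dishonest loop disk $\widehat D$. We set $F/D=F/\widehat D$, which is the usual result of pushing $F$ across $D$.

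\begin{dfn}
\label{d:color}
By induction on weight, color each disk $D$ for each position $F$ red or blue.
\begin{enumerate}
\item If $D$ is honest, it is red when it is upper and blue when it is lower.
\item If $D$ is dishonest, it is red when $F/D$ has a red disk and blue otherwise.
\end{enumerate}
A position is {\it mixed} if it has disks of both colors.
\end{dfn}

By the same induction, equivalences preserve colors. Note also that $D$ and $\widehat D$ have the same color.

\begin{lem}
\label{l:mixed}
There is a mixed position.
\end{lem}

\begin{proof}
Take compressing disks $D_+$ and $D_-$ on opposite sides of $H$, in general position. After innermost disk surgeries, they meet only in finitely many boundary points. Join each point of $\TT^1 \cap D_\pm$ to $\bdy D_\pm$ by an arc in $D_\pm$ that misses the other disk, choosing these arcs disjoint. Finger moves along the arcs give an ambient isotopy that takes $\TT^1$ off both disks. The inverse isotopy takes $H$ to a position with an honest loop disk on each side.
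\end{proof}

For the rest of this section, $F$ is a mixed position of least weight. The next lemma is the heart of the proof.

\begin{lem}
\label{l:disjoint}
Disjoint disks for $F$ have the same color.
\end{lem}

\begin{proof}
Suppose $D$ is red, $E$ is blue, and $D \cap E=\emptyset$. Passing to $\widehat D$ or $\widehat E$ where necessary, we may assume that each is either honest or a dishonest loop disk. They are not both honest, because $F$ is $\bdy$-strongly irreducible.

Suppose exactly one is honest. Its trace is essential in $F$, so it misses the subdisk of $F$ that the other swaps away. It therefore survives that swap as an honest disk on the same side. If $D$ is the honest one, then it is a red disk for $F/E$, which makes $E$ red. If $E$ is the honest one, then it is a blue disk for $F/D$. But $F/D$ also has a red disk, so it is a mixed position of smaller weight than $F$. Both are contradictions.

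Suppose neither is honest. The disks $D^*, E^* \subset F$ are disjoint or nested. Let $F'$ be the result of swapping both if they are disjoint, and of swapping the larger if they are nested. Then $F'$ is obtained from each of $F/D$ and $F/E$ by at most one swap. Recall that a swap is either an equivalence or the move along a dishonest disk.

The position $F/D$ has a red disk, and by minimality it is not mixed. So all of its disks are red, and it follows that $F'$ has a red disk. In turn, $F/E$ has a red disk: either it is equivalent to $F'$, or the disk along which it is swapped to $F'$ is red. Thus $E$ is red, a contradiction.
\end{proof}

The following is the usual surgery argument for the connectivity of disk complexes; compare \cite{McCullough} and \cite{BDTS}.

\begin{lem}
\label{l:side}
Disks on the same side of $F$ have the same color.
\end{lem}

\begin{proof}
Let $D$ and $E$ be such disks. If both are honest there is nothing to prove. Otherwise, after relabeling and passing to $\widehat D$ if necessary, $D$ is a loop disk. Put the disks in general position and induct on $|D \cap E|$, starting from Lemma \ref{l:disjoint}.

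An innermost loop or outermost arc of $D \cap E$ cuts off a subdisk of $E$ that misses $\TT^1$ and whose interior misses $D$. Surger $D$ along this subdisk. In the case of a loop, we get a disk with the same boundary. In the case of an arc, we get two disks, and $\bdy D$ is a band sum of their boundaries, so one of these boundaries is non-trivial. Either way, a small push gives a loop disk $D'$ on the same side that misses $D$ and has $|D' \cap E|<|D \cap E|$. It has the color of $D$ by Lemma \ref{l:disjoint}, and the color of $E$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one}]
Since $F$ is mixed, Lemma \ref{l:side} shows that it has disks on both sides, and that disks on opposite sides have different colors. Suppose an upper disk $D$ and a lower disk $E$ have traces that do not cross. If both are edge disks then their segments are different, and so share at most an endpoint. In general position, the rest of $D \cap E$ consists of loops. We remove these by innermost disk surgeries, which change neither traces nor sides. By Lemma \ref{l:disjoint} the disks still meet. So they form a {\it canceling pair}: they are edge disks that meet in a single puncture.

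If this puncture is in $\bdy M$, then $D$ and $E$ are $\bdy$-compressing disks. Sliding one of them slightly along $\bdy F$ makes them disjoint, contrary to $\bdy$-strong irreducibility.

Otherwise, a regular neighborhood of $D \cup E$ is a ball that meets $\TT^1$ in an unknotted arc and $F$ in a disk with three punctures. Each of $F/D$ and $F/E$ is obtained by straightening this disk, inside the ball, to a disk with one puncture. So $F/D$ and $F/E$ are equivalent, and $D$ and $E$ have the same color. This contradiction shows that $F$ is $\TT^1$-strongly irreducible.
\end{proof}

\section{The 2-skeleton: a $\TT^1$-strongly irreducible position can be localized}
\label{s:two}

Call a $\TT^1$-strongly irreducible position $F$ {\it localized} if it meets the faces transversally and only in normal arcs, and it has an upper trace and a lower trace neither of which crosses $F \cap \TT^2$.

\begin{pro}
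\label{p:two}
Every $\TT^1$-strongly irreducible position is equivalent to a localized one.
\end{pro}

For a position $F$ transverse to the faces, let $\Gamma(F)$ be the system of arcs and non-trivial loops in which $F$ meets the faces. Give $F$ the {\it label} $+$ if some upper trace does not cross $\Gamma(F)$, and the label $-$ if some lower trace does not cross $\Gamma(F)$.

\begin{lem}
\label{l:face}
Either $\Gamma(F)$ consists of normal arcs, or one of its components is a trace.
\end{lem}

\begin{proof}
If there is a loop or a non-normal arc in $\Gamma(F)$, then an innermost or outermost one cuts off a disk from its face whose interior meets $F$ only in trivial loops. This face is not in $\bdy M$, by Lemma \ref{l:boundary}. Now apply Lemma \ref{l:shadow}.
\end{proof}

\begin{lem}
\label{l:tangency}
Suppose an equivalence takes $F$ to $F'$, passing through a single center or saddle tangency with a face. If $F$ has a label, then $F$ and $F'$ have a label in common.
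\end{lem}

\begin{proof}
Use the equivalence to regard $\Gamma=\Gamma(F)$ and $\Gamma'=\Gamma(F')$ as curves on one surface. A center only adds or removes a trivial loop, so assume the tangency is a saddle. The curves that change are level sets on the two sides of a critical level. Hence any component of $\Gamma$ or $\Gamma'$ can be isotoped to cross neither system. If one of these components is a trace, it supplies a common label.

If not, then by Lemma \ref{l:face} both systems consist of normal arcs. A system of normal arcs in a triangle is determined by its endpoints, whereas a saddle between two different arcs changes the way the endpoints are paired. So the saddle merely joins a trivial loop to another curve, or splits one off. Then $\Gamma$ and $\Gamma'$ are isotopic, and $F$ and $F'$ have the same labels.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
Any disk for a position can be carried into one tetrahedron by an equivalence. For a loop disk, shrink it toward an interior point. For an edge disk, shrink it toward its segment and then turn it about the edge until its interior is off the faces. Doing this once for an upper disk and once for a lower disk, we obtain an isotopy $F_t$, through positions equivalent to the given one, such that $F_0$ has the label $+$ and $F_1$ has the label $-$.

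In general position, $F_t$ is transverse to the faces except at finitely many times, at each of which there is one center or saddle tangency. Labels can change only at these times. By Lemma \ref{l:tangency}, a position labeled only $+$ is followed by one that has the label $+$. So in the first interval where the label $-$ appears, both labels are present. Let $F$ be a position in this interval.

Every trace crosses either the upper or the lower trace that provides these labels. Thus no component of $\Gamma(F)$ is a trace, and by Lemma \ref{l:face}, $\Gamma(F)$ consists of normal arcs. All loops of $F \cap \TT^2$ are therefore trivial. If there are any, take one that is innermost in a face. Swap the disk it bounds in $F$ for the disk it bounds in the face, and push the result off the face. This is an equivalence that fixes $\Gamma(F)$, so it preserves both labels, and it reduces the number of loops. When no loops remain, $F$ is localized.
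\end{proof}

\section{The 3-skeleton: a localized position is almost normal}
\label{s:three}

A {\it normal curve} in the boundary of a tetrahedron is a simple closed curve made of normal arcs, and its {\it length} is the number of these arcs. A properly embedded disk bounded by a normal curve of length 3, 4 or 8 is a {\it triangle}, {\it quadrilateral} or {\it octagon}, respectively. A surface is {\it almost normal} if it meets the tetrahedra in triangles and quadrilaterals, apart from exactly one exceptional piece. That piece is either an octagon, or an annulus obtained by joining two disks, each a triangle or quadrilateral, by an unknotted tube.

\begin{pro}
\label{p:three}
A localized position is almost normal.
\end{pro}

We first record three elementary facts. The first is well known (compare \cite{Thompson}), and we include a proof for completeness.

\begin{lem}
\label{l:curves}
Let $c$ be a normal curve in the boundary of a tetrahedron, other than the link of a vertex, and let $k$ be the largest number of times it meets an edge. Then $c$ has length $4k$. If $k \ge 2$, then each side of $c$ contains a subarc of an edge with both ends on $c$.
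\end{lem}

\begin{proof}
Let $x(e)=|c \cap e|$, and let $d(v)$ be the sum of $x$ over the three edges at a vertex $v$. The numbers of arcs that cut off $v$ in the three faces at $v$ are $\frac12\big(d(v)-x(e)-x(e')\big)$, where $\{e,e'\}$ runs over the three pairs of opposite edges. One of these numbers is zero, since otherwise the arcs nearest $v$ would form its link. So $d(v)=\max\big(x(e)+x(e')\big)$, independently of $v$. For opposite edges $e=uv$ and $e'=u'v'$ we get
\[2x(e)-2x(e')=d(u)+d(v)-d(u')-d(v')=0.\]
Hence $d(v)=2k$, and the length of $c$ is $\frac12\sum_v d(v)=4k$.

The last claim is clear if $k \ge 3$. If $k=2$, the values of $x$ on the three pairs are $2,1,1$, because $2,2,0$ describes two parallel curves. The edges met twice are then joined by edges met once, so their middle subarcs lie on opposite sides of $c$.
\end{proof}

\begin{lem}
\label{l:segment}
Let $G$ be a union of disjoint, properly embedded disks with normal boundary in a tetrahedron $\Delta$. Every subarc of an edge with both ends on one disk of $G$ contains a segment $\beta$ with both ends on one disk of $G$. If an arc $\alpha \subset G$ joins the ends of such a segment, then $\alpha \cup \beta$ bounds a disk in $\Delta$ whose interior misses $G$.
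\end{lem}

\begin{proof}
Within the given subarc, let $\beta$ be a minimal one with both ends on one disk. Each disk separates $\Delta$, so any other disk that met $\beta$ would meet it twice, contrary to minimality. Thus $\beta$ is a segment. The loop $\alpha \cup \beta$ lies in the boundary of one of the balls into which $G$ cuts $\Delta$, and so bounds a disk there.
\end{proof}

\begin{lem}
\label{l:ball}
Let $G$ be a properly embedded surface in a ball, with no closed components. If $G$ is not a union of disks, then it has a compressing disk whose boundary is parallel in $G$ to a component of $\bdy G$.
\end{lem}

\begin{proof}
Cut the ball along the disk components of $G$, and choose a resulting ball that contains some other component. An innermost curve of $\bdy G$ on its boundary bounds a disk there. Push this disk inward.
\end{proof}

Now let $F$ be localized. For a tetrahedron $\Delta$, taken before any identifications are made, write $F \cap \Delta$ for the preimage of $F$, and call its components {\it pieces}. No piece is closed. A trivial loop in the interior of a piece bounds a disk in that piece, because every component of $F \cap \TT^2$ contains a puncture. So a compressing disk for $F \cap \Delta$ in $\Delta$ is a loop disk for $F$.

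Let $\alpha_+$ and $\alpha_-$ be upper and lower traces that do not cross $F \cap \TT^2$. They cross each other, so they lie in a single piece $P$. Every trace crosses one of them, and therefore
\begin{equation}
\label{e:P}
\text{no piece other than $P$ contains a trace.}
\end{equation}

\begin{lem}
\label{l:local}
If $\alpha_\pm$ is an arc, then it is the trace of an edge disk in the tetrahedron containing $P$.
\end{lem}

\begin{proof}
Let $D$ be an edge disk with this trace, and let $X$ be the exterior of a thin neighborhood of $\TT^1$. We may assume that the arc $b=D \cap \bdy X$ meets $\TT^2$ minimally, so that it winds monotonically about the edge. Then each subarc of $b$ between consecutive points of $b \cap \TT^2$ joins two different faces of a tetrahedron.

The disk $D \cap X$ meets $\TT^2$ in loops, and in arcs with both ends on $b$. The loops bound disks in the faces that miss $F$, so we can remove them by innermost disk surgeries. If there were arcs, an outermost one $\delta$ would cut off a subdisk lying in one tetrahedron, bounded by $\delta$ and one of the subarcs of $b$ just described. But $\delta$ lies in a single face, so it cannot join the ends of that subarc. Hence $D \cap X$ lies in one tetrahedron, and we can extend it to the segment within that tetrahedron.
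\end{proof}

Two cases remain, according to whether the pieces in a tetrahedron are all disks.

\begin{lem}
\label{l:octagon}
Suppose $F \cap \Delta$ is a union of disks. Then each piece in $\Delta$ other than $P$ is a triangle or quadrilateral. If $P$ lies in $\Delta$, it is an octagon.
\end{lem}

\begin{proof}
Suppose a piece $Q \ne P$ has boundary of length greater than 4. By Lemma \ref{l:curves}, there is a subarc of an edge with both ends on $\bdy Q$, on a side of $\bdy Q$ that does not contain $\bdy P$. Lemma \ref{l:segment} then gives a trace in a piece other than $P$, contrary to (\ref{e:P}). So the pieces other than $P$ are triangles and quadrilaterals, and they meet each edge at most once.

Suppose $P$ lies in $\Delta$. As $P$ is a disk, $\alpha_+$ is an arc, and by Lemma \ref{l:local} the curve $\bdy P$ meets some edge at least twice. Suppose it meets an edge three times, and take three consecutive points of $\bdy P$ there. Any other piece meets each of the two subarcs between them an even number of times, hence not at all. So these subarcs are segments, on opposite sides of $P$, with a common endpoint. We can join their ends by two arcs in $P$ that do not cross. By Lemma \ref{l:segment} these arcs are an upper and a lower trace, which is impossible. Thus $k=2$ in Lemma \ref{l:curves}, and $P$ is an octagon.
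\end{proof}

In the other case we cut along an edge disk to obtain a union of disks, as Bachman does in \cite[Section 3]{BachmanIII}.

\begin{lem}
\label{l:tube}
Suppose $G=F \cap \Delta$ is not a union of disks. Then $G$ is obtained from a union of triangles and quadrilaterals by joining two of them with a tube parallel to an edge, and the resulting annulus is $P$.
\end{lem}

\begin{proof}
Lemma \ref{l:ball} gives a loop trace $\lambda$ parallel to a boundary curve of a piece, and by (\ref{e:P}) this piece is $P$. Say $\lambda$ is upper; the other case is symmetric. Any loop in the interior of $P$ misses a copy of $\lambda$ near $\bdy P$, so $\alpha_-$ is an arc. By Lemma \ref{l:local} it is the trace of an edge disk $E \subset \Delta$. Let $\beta$ be the segment of $E$.

Removing a regular neighborhood $W$ of $E$ from $\Delta$ leaves a ball, which meets $G$ in a copy $G'$ of $G$ cut along $\alpha_-$. A compressing disk for $G'$ in this ball would also be one for $G$. Its trace would cross neither $\alpha_-$ nor a copy of $\lambda$ near $\bdy P$, which is impossible. So by Lemma \ref{l:ball}, $G'$ is a union of disks. It follows that the other pieces in $\Delta$ are disks, and that the orientable surface $P$ is an annulus with spanning arc $\alpha_-$. In particular, $\beta$ joins two different curves of $\bdy G$.

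Now $G$ consists of a standard band in $W$ and a union of disks in the complementary ball. Such a union of disks is determined up to isotopy by its boundary, so $G$ is determined up to isotopy by $\bdy G$ and $\beta$. It therefore agrees with the following model. Span $\bdy G$ by a union $G_0$ of disjoint disks, and join the two disks at the ends of $\beta$ by a thin tube parallel to $\beta$. The meridian disk of the tube and the strip between the tube and $\beta$ are disks for $F$ on opposite sides.

Finally, suppose some disk of $G_0$ meets an edge twice. Lemma \ref{l:segment} gives an edge disk $E'$ for $G_0$ whose segment has both ends on one disk, and so is not $\beta$. Place the tube and the strip so close to $\beta$ that they miss $E'$, except perhaps at a common endpoint of the two segments. Then $E'$ is a disk for $F$ whose trace crosses neither the meridian of the tube nor the trace of the strip. This is impossible. So by Lemma \ref{l:curves}, $G_0$ consists of triangles and quadrilaterals.
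\end{proof}

Lemmas \ref{l:octagon} and \ref{l:tube} show that $F$ is almost normal, with exceptional piece $P$. This proves Proposition \ref{p:three}, and Theorem \ref{t:main} follows by applying Propositions \ref{p:one}, \ref{p:two} and \ref{p:three} in turn.

\end{document}
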